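# A short proof that multitriangulations of the half-cylinder form a sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solotko, Tung, Yang and Zhang proved that the complex of 2-triangulations of the half-cylinder with $n$ marked points is pure and a weak pseudomanifold, so that its flip graph is regular. We give a short proof that works for $k$-triangulations for every $k$. An explicit max/min change of coordinates lowers $k$ by one and splits off a factor $\mathbb R^{n-1}$, so the cone over the complex is homeomorphic to $\mathbb R^{k(n-1)}$. The same map shows that the complex is a piecewise linear sphere with $\binom{2n-2}{n-1}^k$ facets, as those authors conjectured.

## 1. Introduction

### Definitions

The half-cylinder $\mathcal C_n$ is an annulus with $n$ marked points on one boundary component. We identify the marked points of its universal cover with $\mathbb Z$. An *arc* is a pair of integers $(a,b)$ with $a<b$, and its *length* is $b-a$. An *edge* of $\mathcal C_n$ is an orbit of arcs under the translation $(a,b)\mapsto(a+n,b+n)$.

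An *$m$-crossing* is a set of $m$ pairwise crossing arcs, that is, arcs $(a_1,b_1),\dots,(a_m,b_m)$ with
$$a_1<\dots<a_m<b_1<\dots<b_m .$$
Since the endpoints are integers, an $m$-crossing satisfies
$$b_s-a_s\ge m,\qquad b_s-a_{s+1}\ge m-1. \tag{1}$$

A *$k$-triangulation* of $\mathcal C_n$ is a maximal set of edges whose arcs contain no $(k+1)$-crossing [STYZ1]. By (1), it contains all $kn$ edges of length at most $k$. It contains no edge of length greater than $kn$, because such an arc and its next $k$ translates form a $(k+1)$-crossing. The finitely many remaining edges, of lengths $k+1,\dots,kn$, are called *relevant*.

Let $\Delta_k=\Delta_{\mathcal C_n,k}$ be the simplicial complex of sets of relevant edges whose arcs contain no $(k+1)$-crossing. Its facets correspond to the $k$-triangulations. Two $k$-triangulations are adjacent in the *flip graph* if one is obtained from the other by exchanging a single edge. For $n=1$ there are no relevant edges and nothing to prove, so we assume $n\ge2$.

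### Previous results

For convex polygons, all $k$-triangulations have the same size and relevant edges flip uniquely [N, DKM, PS]. The corresponding complex is a sphere, by a theorem of Jonsson (see [Stu]). Lepoutre and Pilaud proposed extending the theory to surfaces [Le, Part III].

For the half-cylinder, the best result we know is that of Solotko, Tung, Yang and Zhang, who proved the case $k=2$ of Theorem A below [STYZ1, Theorems 1.2 and 6.3, Corollary 6.4]; see also [STYZ2]. Their proof has four stages:

1. a decomposition of 2-triangulations into star polygons;
2. a bijection with rotation-invariant 2-triangulations of the $4n$-gon, which imports the polygon theory;
3. the construction of chevron pipe dreams;
4. case analyses of these pipe dreams for the existence and uniqueness of flips.

Their earlier report [STYZ0] proves purity, pseudomanifold and enumeration results for cylindrical pipe dreams. The correspondence of those objects with $k$-triangulations is conjectural there.

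### What is new

**Theorem A.** *Let $k\ge1$. Every facet of $\Delta_k$ has exactly $k(n-1)$ elements, and every face with $k(n-1)-1$ elements lies in exactly two facets. Thus $\Delta_k$ is pure and a weak pseudomanifold without boundary, and the flip graph is regular of degree $k(n-1)$.*

The "dimension $2(n-1)$" in [STYZ1] is the number of elements of a facet. The topological dimension is one less.

Our proof consists of two elementary lemmas and occupies Sections 2–4. It uses no stars, no pipe dreams and no facts about polygons. Its only outside input is Brouwer's invariance of domain. In Section 5, one more identity gives the following.

**Theorem B.** *For every $k\ge1$, the complex $\Delta_k$ is a piecewise linear sphere of dimension $k(n-1)-1$. Its $h$-polynomial is $\big(\sum_i\binom{n-1}{i}^2t^i\big)^k$, and it has $\binom{2n-2}{n-1}^k$ facets.*

These theorems prove Conjectures 6.7, 6.8 and 6.9 of [STYZ1], and the edge counts in its Conjecture 4.5. We do not address its conjectures on stars or on the bijection with polygons.

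### Origin of the method

Formulas (2) and (3) below are Stanley's transfer map [Sta] and its dual, on the poset of arcs. Passing from one to the other is a form of piecewise linear rowmotion [EP]. It is also one step of Viennot's shadow construction [V], or of Fulton's matrix-ball construction [F, §4.2], for the RSK correspondence. From that viewpoint Lemma 2 is a version of Schensted's theorem on decreasing subsequences, which we prove directly.

RSK has been applied to crossings in [CDDSY, K], on a cylinder in [La], and in piecewise linear form to fillings of polyominoes in [JL]. Our observation is that a single periodic step, on arcs of length greater than $k$, determines the topology of $\Delta_k$.

## 2. The change of coordinates

For $k\ge0$, let $A_k$ be the set of arcs of length greater than $k$. We order arcs by inclusion of intervals. Call a function $A_k\to\mathbb R$ *admissible* if it is nonnegative, invariant under translation by $(n,n)$, and zero on all sufficiently long arcs. Define:

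- $W_k$, the set of admissible functions on $A_k$;
- $X_k\subseteq W_k$, those whose support contains no $(k+1)$-crossing;
- $H_k\subseteq W_k$, those that are *monotone*, meaning that $e\subseteq f$ implies $h(e)\ge h(f)$;
- $Z=\{z\in\mathbb R^{\mathbb Z/n}:\sum_a z_a=0\}\cong\mathbb R^{n-1}$.

An element of $X_k$ is a nonnegative weighting of the relevant edges whose support is a face of $\Delta_k$. So $X_k$ is the cone over $\Delta_k$, and we view it in the Euclidean space with one coordinate for each relevant edge. A single arc is a 1-crossing, so $X_0=\{0\}$.

Fix $k\ge1$. To each $h\in H_k$ associate $w\in W_k$, $v\in W_{k-1}$ and $z\in Z$ by
$$w(a,b)=h(a,b)-\max\{h(a-1,b),\,h(a,b+1)\},\qquad (a,b)\in A_k, \tag{2}$$
$$v(a,b)=\min\{h(a-1,b),\,h(a,b+1)\}-h(a-1,b+1),\qquad (a,b)\in A_{k-1}, \tag{3}$$
$$z_a=h(a,a+k+1)-h(a-1,a+k),\qquad a\in\mathbb Z/n. \tag{4}$$

**Lemma 1.** *The maps $h\mapsto w$ and $h\mapsto(v,z)$ are bijections $H_k\to W_k$ and $H_k\to W_{k-1}\times Z$.*

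*Proof.* Given $w$, start from $h=0$ on long arcs and solve (2) for $h$ in order of decreasing length. This gives the unique admissible solution, and it is monotone because $w\ge0$.

Now let $(v,z)$ be given. Equation (4) determines $h$ on the arcs of length $k+1$, up to an additive constant. These values are periodic because $\sum z_a=0$. Equation (3), rewritten as
$$h(a,b)=\min\{h(a,b-1),\,h(a+1,b)\}-v(a+1,b-1)\qquad(b-a\ge k+2),$$
then determines $h$ in order of increasing length, up to the same additive constant. The result is periodic, and it is monotone because $v\ge0$.

Choose $L\ge k$ such that $v$ vanishes on arcs of length at least $L$. For an arc $e$ of length at least $L+1$, the recursion shows that $h(e)$ is the minimum of $h$ over the arcs of length $L+1$ contained in $e$. If $e$ has length at least $L+n$, these arcs represent all $n$ orbits of length $L+1$. Hence $h$ is constant on arcs of length at least $L+n$. Exactly one choice of the additive constant makes this value zero, and then $h\ge0$ by monotonicity. ∎

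## 3. The size of crossings drops by one

**Lemma 2.** *Let $h\in H_k$, and define $w$ and $v$ by (2) and (3). The support of $w$ contains a $(k+1)$-crossing if and only if the support of $v$ contains a $k$-crossing.*

*Proof.* For $e=(a,b)$ write $e^+=(a-1,b+1)$. Every arc strictly containing $e$ contains $(a-1,b)$ or $(a,b+1)$. Every arc strictly contained in $e^+$ is contained in one of the same two arcs. Monotonicity therefore gives:

- **(W)** For $e\in A_k$, we have $w(e)>0$ if and only if $h(f)<h(e)$ for all $f\supsetneq e$.
- **(V)** For $e\in A_{k-1}$, we have $v(e)>0$ if and only if $h(f)>h(e^+)$ for all $f\in A_k$ with $f\subsetneq e^+$.

We pass between a $(k+1)$-crossing $(a_s,b_s)_{0\le s\le k}$ and a $k$-crossing $(c_s,d_s)_{1\le s\le k}$ that interlace:
$$a_{s-1}<c_s\le a_s,\qquad b_{s-1}\le d_s<b_s\qquad(1\le s\le k). \tag{5}$$

*From $w$ to $v$.* Let $e_s=(a_s,b_s)$, for $0\le s\le k$, be a $(k+1)$-crossing in the support of $w$. Fix $s$ with $1\le s\le k$, and put $u=(a_{s-1},b_s)$. By (W), $h(u)$ is smaller than both $h(e_{s-1})$ and $h(e_s)$.

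Let $f$ be a shortest arc of $A_k$ with $f\subseteq u$ and $h(f)=h(u)$, and write $f=(c_s-1,d_s+1)$. By monotonicity, $f$ is contained in neither $e_{s-1}$ nor $e_s$. Together with $f\subseteq u$, this says exactly that (5) holds for $s$.

By (1), $d_s-c_s\ge b_{s-1}-a_s\ge k$, so $(c_s,d_s)\in A_{k-1}$. By (V) and the minimality of $f$, we have $v(c_s,d_s)>0$. The $k$ arcs $(c_s,d_s)$ form a $k$-crossing, by (5) and the inequalities $c_k\le a_k<b_0\le d_1$.

*From $v$ to $w$.* Let $(c_s,d_s)$, for $1\le s\le k$, be a $k$-crossing in the support of $v$. Put $g_s=(c_s-1,d_s+1)$ and
$$u_0=(c_1-1,\,d_1),\qquad u_s=(c_{s+1}-1,\,d_s+1)\quad(0<s<k),\qquad u_k=(c_k,\,d_k+1).$$
All these arcs lie in $A_k$, by (1).

Fix $s$ with $0\le s\le k$. For each $t\in\{s,s+1\}\cap\{1,\dots,k\}$ we have $u_s\subsetneq g_t$, so (V) gives $h(u_s)>h(g_t)\ge0$. Since $h$ vanishes on long arcs, there is a longest arc $(a_s,b_s)\supseteq u_s$ with $h(a_s,b_s)=h(u_s)$. By (W), $w(a_s,b_s)>0$. By monotonicity, $(a_s,b_s)$ contains none of these arcs $g_t$. Therefore:

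- if $s\ge1$, then $b_s\ge d_s+1$, and not containing $g_s$ forces $a_s\ge c_s$;
- if $s<k$, then $a_s\le c_{s+1}-1$, and not containing $g_{s+1}$ forces $b_s\le d_{s+1}$.

These are the inequalities (5). We also have $a_k\le c_k<d_1\le b_0$, by the choice of $u_k$ and $u_0$. So the $k+1$ arcs $(a_s,b_s)$ form a $(k+1)$-crossing. ∎

## 4. Proof of Theorem A

By Lemmas 1 and 2, the map $w\mapsto h\mapsto(v,z)$ is a bijection
$$X_k\longrightarrow X_{k-1}\times Z .$$
On these sets, $w$ vanishes on lengths greater than $kn$, and we may always take $L=kn$ in Lemma 1. So the map and its inverse are each computed by a fixed finite sequence of additions, subtractions, maxima and minima. Both are therefore continuous and piecewise linear, and both preserve integer points. Iterating down to $X_0=\{0\}$ gives a piecewise linear homeomorphism
$$\Psi:X_k\longrightarrow Z^k\cong\mathbb R^d,\qquad d=k(n-1).$$

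We now use invariance of domain: a continuous injection from an open subset of $\mathbb R^d$ into $\mathbb R^d$ has open image [H, Theorem 2B.3]. In particular, nonempty open subsets of Euclidean spaces of different dimensions are not homeomorphic.

For a face $F$ of $\Delta_k$, let
$$U_F=\{w\in X_k: w>0\text{ on }F\}.$$
This set is nonempty and open in $X_k$, so it is homeomorphic to an open subset of $\mathbb R^d$.

If $F$ is a facet, then $U_F=\mathbb R_{>0}^F$. Hence $|F|=d$, which proves purity.

Suppose that $|F|=d-1$ and that $F$ lies in $m\ge1$ facets. By purity, $U_F=\mathbb R_{>0}^F\times Y_m$, where $Y_m$ is a union of $m$ rays with a common origin. So $U_F$ is homeomorphic to $m$ closed half-spaces of dimension $d$ glued along their boundary.

- If $m=1$, then $U_F$ embeds in $\mathbb R^d$ as a closed half-space, which is not open.
- If $m\ge3$, then two of the half-spaces form a copy of $\mathbb R^d$ that is not open in $U_F$.

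Both cases contradict invariance of domain, so $m=2$.

Each of the $d$ relevant edges of a $k$-triangulation can therefore be exchanged in exactly one way. Different edges give different neighbours, so the flip graph is $d$-regular. ∎

Taking $k=2$ gives the main theorem of [STYZ1].

## 5. Proof of Theorem B

For an admissible function $w$, let $|w|$ be the sum of its values, taking one arc from each orbit. Write $\|z\|$ for the $\ell^1$ norm.

**Lemma 3.** *With $w,v,z$ as in (2)–(4), we have $|w|=|v|+\tfrac12\|z\|$.*

*Proof.* Let $S_\ell=\sum_{a\in\mathbb Z/n}h(a,a+\ell)$. On $A_k$ we have
$$w(a,b)-v(a,b)=h(a,b)-h(a-1,b)-h(a,b+1)+h(a-1,b+1).$$
The sum of $w-v$ over the orbits in $A_k$ is thus
$$\sum_{\ell>k}(S_\ell-2S_{\ell+1}+S_{\ell+2})=S_{k+1}-S_{k+2}.$$
The remaining values of $v$ lie on arcs of length $k$. By (3), (4) and the identity $\min\{p,q\}=\frac12(p+q-|p-q|)$, they sum to $S_{k+1}-\frac12\|z\|-S_{k+2}$. Subtracting gives the claim. ∎

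Iterating Lemma 3 gives $|w|=\frac12\|\Psi(w)\|$ for all $w\in X_k$.

**The sphere.** The set $\{w\in X_k:|w|=1\}$ is the standard geometric realization of $\Delta_k$. The piecewise linear homeomorphism $\Psi$ carries it onto the boundary of the $d$-dimensional convex polytope $\{y\in Z^k:\|y\|\le2\}$. Hence $\Delta_k$ is a piecewise linear $(d-1)$-sphere.

**The enumeration.** The $h$-polynomial of $\Delta_k$ is
$$P(t)=\sum_{F\in\Delta_k}t^{|F|}(1-t)^{d-|F|}.$$
Group the integer points of $X_k$ by their support, and use the fact that $\Psi$ is a bijection on integer points. This gives
$$\frac{P(t)}{(1-t)^d}=\sum_{w\in X_k\text{ integral}}t^{|w|}=G(t)^k,\qquad\text{where}\quad G(t)=\sum_{z\in Z\cap\mathbb Z^n}t^{\|z\|/2}.$$

The series $G$ is the known growth series of the root lattice of type $\mathsf A_{n-1}$ [CS]. We include its computation. Consider pairs $p,q\in\mathbb Z_{\ge0}^n$ with a common coordinate sum $m$. Set $z=p-q$, and let $r$ be the coordinatewise minimum of $p$ and $q$. As $m$ varies, this is a bijection onto the pairs $(z,r)\in(Z\cap\mathbb Z^n)\times\mathbb Z_{\ge0}^n$, and $m=\frac12\|z\|+\|r\|$. Hence
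$$\frac{G(t)}{(1-t)^n}=\sum_{m\ge0}\binom{m+n-1}{m}^2t^m=\frac{\sum_i\binom{n-1}{i}^2t^i}{(1-t)^{2n-1}}.$$
The last equality is Euler's transformation
$${}_2F_1(n,n;1;t)=(1-t)^{1-2n}\,{}_2F_1(1-n,1-n;1;t).$$
Since $d=k(n-1)$, we conclude that
$$P(t)=\Big(\sum_{i=0}^{n-1}\binom{n-1}{i}^2t^i\Big)^k .$$
The number of facets is $P(1)=\binom{2n-2}{n-1}^k$. ∎
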